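\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\CrysCoh}{CrysCoh}
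\DeclareMathOperator{\Cris}{Cris}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The affine crystalline site and derived crystalline cohomology]{When the affine crystalline site computes derived crystalline cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao compared derived crystalline cohomology with the cohomology of the affine crystalline site of animated PD-pairs. He proved that they agree for algebras of finite type and for quasisyntomic algebras, and left the general case open. We show that they differ already for an Artinian $\Fp$-algebra.

For a map of finite Tor-dimension between Noetherian rings of finite Krull dimension, we find the exact criterion. The two theories agree if and only if the fibers of the module of differentials have bounded dimension at the points of positive residue characteristic where the map is not a complete intersection. For arbitrary animated rings, we prove a necessary condition at each point, and we determine when the comparison holds after every base change.
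\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We first describe the problem and state the results, with a static base for simplicity. We then outline the techniques and recall the constructions on which the proofs rest.

\subsection{Background and main results}
Let $(A,I,\gamma)$ be a PD-pair and $R$ an $A/I$-algebra. Using animated PD-pairs, Mao \cite[\S4]{Mao} attaches two cohomology theories to this datum, together with a comparison map
\[
c\colon \CrysCoh_{R/(A,I,\gamma)}\longrightarrow R\Gamma\bigl(\Cris(R/(A,I,\gamma)),\mathcal O\bigr).
\]
The source is \emph{derived crystalline cohomology}, which is derived de Rham cohomology when $I=0$. The target is the cohomology of the \emph{affine crystalline site}, whose objects are the animated PD-thickenings of $R$. The map $c$ is always an equivalence on the graded pieces of the Hodge filtrations. It is therefore a filtered equivalence as soon as it is an equivalence, and we ignore the Hodge filtration from now on.

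Mao proves that $c$ is an equivalence when $R$ is of finite type over $A/I$. Adapting an argument of Li and Liu \cite{LL}, he proves the same when $R$ is quasisyntomic. This is the first half of his extension of Bhatt's comparison theorem \cite{Bh}. He leaves open whether any hypothesis is needed. Bhatt and Lurie \cite[Thm~7.20]{BL} later proved the prismatic counterpart under a finiteness hypothesis. As remarked in \cite{Sa}, that counterpart is not expected to hold in general, but we know of no earlier necessary condition.

For a point $x\in\Spec R$, put
\[
r(x):=\dim_{\kappa(x)}\Omega^1_{R/(A/I)}\otimes_R\kappa(x)\in\N\cup\{\infty\}.
\]
Our main result is a necessary and sufficient condition.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $A/I$ and $R$ are Noetherian of finite Krull dimension, and that either $I=0$ or $R$ has finite Tor-dimension over $A/I$. Let $Z_p\subseteq\Spec R$ be the set of points of residue characteristic $p$ at which $A/I\to R$ is not a complete intersection. Then
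\begin{enumerate}
\item $c$ is an equivalence after derived $p$-completion if and only if $r$ is bounded on $Z_p$;
\item $c$ is an equivalence if and only if $r$ is bounded on $\bigcup_pZ_p$.
\end{enumerate}
\end{theorem}

The hypothesis on Tor-dimension holds when $R$ is flat over $A/I$ or when $A/I$ is regular. For excellent rings the answer is simpler and needs no hypothesis on the dimension.

\begin{theorem}[Corollary~\ref{cor:excellent}]\label{thm:introexc}
Suppose that $A/I$ is a perfect field of characteristic $p$ and that $R$ is excellent with connected spectrum. Then $c$ is an equivalence if and only if $R$ is $F$-finite or a local complete intersection.
\end{theorem}

Thus $c$ is not an equivalence for the Artinian ring $\Fp(t_1,t_2,\dots)[u,v]/(u,v)^2$, over $\Fp$ or over $(\Z_p,(p))$. It follows that derived de Rham cohomology over $\Fp$ does not satisfy quasisyntomic descent on all $\Fp$-algebras (Corollary~\ref{cor:descent}).

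The next two results need no Noetherian hypothesis. The first says that at each point, one of Mao's two hypotheses must hold in its fiberwise form.

\begin{theorem}[Theorem~\ref{thm:point} and Lemma~\ref{lem:absolute}]
Suppose that $I=0$ or that $A/I$ is regular. Let $R$ be an animated $A/I$-algebra for which $c$ is an equivalence, and let $x$ be a point of positive residue characteristic. Then $r(x)<\infty$, or $L_{R/(A/I)}\otimes_R\kappa(x)$ is concentrated in degrees $0$ and $1$.
\end{theorem}

\begin{theorem}[Theorems~\ref{thm:suff} and~\ref{thm:stable}]
Let $R$ be an animated $A/I$-algebra and $H$ its derived crystalline cohomology.
\begin{enumerate}
\item The map $c$ is an equivalence if there are $f_1,\dots,f_s\in\pi_0R$ such that each $R[1/f_i]$ is quasisyntomic over $A/I$ and $\Omega^1_{\pi_0R/(A/I)}$ is finitely generated modulo $(f_1,\dots,f_s)$.
\item The comparison holds after every base change to an animated PD-pair if and only if $\pi_mH=0$ for $m\ll0$.
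\item If $p=0$ in $A$, the comparison holds for $R[x_1,x_2,\dots]$ if and only if $\pi_mH=0$ for $m\gg0$.
\end{enumerate}
\end{theorem}

Neither the Noetherian hypothesis nor the hypothesis on Tor-dimension can be removed from Theorem~\ref{thm:intro} (Warnings~\ref{warn:tor} and~\ref{warn:noeth}). Outside the situation of Theorem~\ref{thm:introexc}, we have not settled the case of infinite Krull dimension.

\subsection{Main techniques}
Mao's \v Cech--Alexander computation exhibits the target of $c$ as the completion of its source $H$ along an ideal $\cI$. We observe that $\cI^n$ is built from copies of $H[-n]$. So completion does nothing to an algebra which is bounded above or bounded below. The second case is a form of the descendability argument of \cite[Lem~8.6]{BS}. The positive results follow by cutting $H$ into pieces of these two kinds.

An obstruction is an element of $\pi_0(\cI^n)$, with $n$ large, which survives in $H$. We obtain one as the product of $n$ Cartier classes of degree $-1$ and a class of degree $n$. The latter is easy to find in the fiber of $H$ at a point. The main work is to lift it to a Koszul complex on $H$, without a lift of Frobenius. We do this by comparing weights in the de Rham complex. In the Noetherian case any system of parameters will do, and this makes the argument uniform in the point and in $p$.

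\subsection{Main definitions and constructions}\label{subsec:defs}
Throughout, we fix a \emph{crystalline context}: an animated PD-pair $(A\twoheadrightarrow A'',\gamma)$ and a map $A''\to R$ of animated rings. We write $H_{R'}$ for the derived crystalline cohomology of an $A''$-algebra $R'$ over this base, and put $H:=H_R$ and $L:=L_{R/A''}$. We use the following results of Mao.

\begin{enumerate}
\item[(M1)] \cite[\S4.1]{Mao}. Derived crystalline cohomology is a colimit-preserving functor from crystalline contexts to $\mathbb E_\infty$-$\Z$-algebras. Colimits of contexts are computed separately on the PD-pair and on the ring. For $A=A''$ we have $H=\dR_{R/A}$. In general, $H\otimes\Q\simeq A\otimes\Q$.

\item[(M2)] \cite[\S4.4]{Mao}. Let $P=A[y_s:s\in\Sigma]\to R$ be surjective on $\pi_0$, and put $P^\nu:=P^{\otimes_A(\nu+1)}$. The derived crystalline cohomology $D^\nu$ of $R$ over $P^\nu\twoheadrightarrow P^\nu\otimes_AA''$ is connective, and $c$ is the map $H\to\Tot D^\bullet$.

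\item[(M3)] \cite[\S4.2]{Mao}. The Frobenius of $A/p$ factors through $A''/p$. Put $R^{(1)}:=R\otimes_{A''}A/p$. Then $H/p$ is functorially an $R^{(1)}$-algebra. It has an exhaustive increasing filtration with graded pieces
\[
\textstyle\bigwedge^i_RL[-i]\otimes_RR^{(1)},\qquad i\in\N.
\]
\end{enumerate}

We regard $H/p$ as an $R$-algebra through $R\to R^{(1)}$. By (M3), we have $H_{S^{-1}R}/p\simeq S^{-1}(H/p)$ for every multiplicative set $S\subseteq\pi_0R$. There is also a relative Frobenius $R^{(1)}\to R/p$, and both of its composites with $R/p\to R^{(1)}$ are the Frobenius on $\pi_0$.

\begin{definition}
Fix $P$ as in (M2). Put $D:=D^0$, $\cI:=\fib(H\to D)$ and $\cI^n:=\cI^{\otimes_Hn}$. An $H$-module $M$ is \emph{convergent} if for every $m\in\Z$ the tower $(\pi_m(M\otimes_H\cI^n))_n$ is pro-zero.
\end{definition}

Convergent modules are stable under shifts and extensions.

\subsection{Structure of the article}
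Section~\ref{sec:towers} contains two lemmas on towers. Section~\ref{sec:conv} proves the sufficient conditions for arbitrary rings, and Section~\ref{sec:obs} constructs the obstruction. Section~\ref{sec:noeth} treats Noetherian rings and gives the counterexamples.

\subsection{Notations and terminology}
We follow \cite{Mao}. Degrees are homological unless written as superscripts. An object is \emph{static} if it is concentrated in degree $0$, and \emph{bounded above} (resp.\ \emph{below}) if $\pi_m$ vanishes for $m\gg0$ (resp.\ $m\ll0$). Tensor products and exterior powers of module spectra are derived, and $M/p:=M\otimes_\Z\Fp$. For a finite sequence $f$ in $\pi_0R$, we write $R/^{\mathbb L}f$ for the Koszul algebra and $R\Gamma_f(R):=\bigotimes_i\fib(R\to R[1/f_i])$. A \emph{point} $x$ of $R$ is a prime $\fp_x\subseteq\pi_0R$. We put $L_x:=L\otimes_R\kappa(x)$, so that $r(x)=\dim\pi_0L_x$.

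\section{Preparations on towers}\label{sec:towers}

In this section, we extract uniform statements from the vanishing of a derived limit.

A tower $(G^n)_{n\in\N}$ of abelian groups is \emph{pro-zero} if for every $n_0$ there is $n\ge n_0$ such that $G^n\to G^{n_0}$ is zero. A family of towers is \emph{uniformly pro-zero} if $n$ can be chosen independently of the member. By the Milnor sequence, a tower of spectra has limit zero if and only if $\lim$ and $\lim^1$ vanish on each homotopy group. If $\lim^1G^n=0$, then for any $n_1<n_2<\cdots$ and $g_j\in G^{n_j}$ there are $\zeta_j\in G^{n_j}$ with
\begin{equation}\label{eq:sum}
\zeta_j=g_j+\zeta_{j+1}\qquad(j\ge1),
\end{equation}
where transition maps are suppressed. The first lemma is a variant of the argument of \cite{Em}.

\begin{lemma}\label{lem:sum}
Let $G^n=\bigoplus_{w\in\N}G^n_w$ be a direct sum of towers with $\lim G^n=\lim^1G^n=0$. Then there is $n$ such that $G^n_w\to G^0_w$ is zero for all but finitely many $w$.
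\end{lemma}

\begin{proof}
Otherwise there are distinct $w_j$ and elements $g_j\in G^j_{w_j}$ with nonzero image in $G^0$. Solve \eqref{eq:sum}. The $w_j$-components of $\zeta_{j+1},\zeta_{j+2},\dots$ form an element of $\lim_nG^n_{w_j}=0$. So the $w_j$-component of $\zeta_1$ is the image of $g_j$. It is nonzero for every $j$, which is impossible in a direct sum.
\end{proof}

\begin{lemma}\label{lem:stalk}
Let $\Lambda$ be a Noetherian ring, $Y\subseteq\Spec\Lambda$ a subset stable under generization, and $(G^n)$ a tower of $\Lambda$-modules with $\lim^1G^n=0$. If the towers of stalks $(G^n_y)$ for $y\in Y$ are pro-zero, then they are uniformly pro-zero.
\end{lemma}

\begin{proof}
Suppose that uniformity fails for $n_0$. Say that an element of $G^n$ vanishes at $y$ if its image in $G^{n_0}_y$ is zero. For every $n\ge n_0$, choose $y_n\in Y$ and $h_n\in G^n$ not vanishing at $y_n$.

Take a closed subset which is minimal among those containing $y_n$ for infinitely many $n$, and discard the other indices. This subset is irreducible. Its generic point $\eta$ lies in $Y$, and every neighborhood of $\eta$ contains $y_n$ for almost all remaining $n$. For large $n$, each element of $G^n$ vanishes at $\eta$, hence on a neighborhood of $\eta$.

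We can therefore choose $n_1<n_2<\cdots$ inductively so that $G^{n_1}$ vanishes at $\eta$, each $h_{n_i}$ with $i<j$ vanishes at $y_{n_j}$, and $G^{n_{j+1}}$ vanishes at $y_{n_j}$. Solve \eqref{eq:sum} with $g_j=h_{n_j}$. Then $\zeta_1=g_1+\dots+g_j+\zeta_{j+1}$ does not vanish at any $y_{n_j}$. But it vanishes on a neighborhood of $\eta$, a contradiction.
\end{proof}

\section{The comparison map as a completion}\label{sec:conv}

In this section, we describe the tower $(\cI^n)$ and deduce the sufficient conditions.

\subsection{The powers of the ideal}

\begin{proposition}\label{prop:completion}
The fiber of $c$ is $\lim_n\cI^n$, and $\cofib(\cI^n\to H)$ is $(1-n)$-connective. In particular, $c$ is an equivalence if $H$ is convergent.
\end{proposition}

\begin{proof}
The context defining $D^\nu$ is the coproduct, under the given context, of $\nu+1$ copies of the context defining $D$. By (M1), $D^\bullet$ is the \v Cech conerve of $H\to D$. Its tower of partial totalizations is $\Tot_{n-1}D^\bullet\simeq\cofib(\cI^n\to H)$ by \cite[Prop~2.14]{MNN}. Both claims now follow from (M2).
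\end{proof}

\begin{lemma}\label{lem:cells}
The $H$-module $\cI^n$ has an exhaustive increasing filtration, indexed by $\N$, whose graded pieces are direct sums of copies of $H[-n]$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the de Rham complex of $\Z[y]:=\Z[y_s:s\in\Sigma]$. By (M1), we have $D\simeq H\otimes_\Omega\Z[y]$. We resolve $\Z[y]$ by Grothendieck's linearization. Let $\widetilde\Omega$ be obtained from $\Omega$ by adjoining divided power variables $\xi_s$ of degree $0$, with $d\gamma_m(\xi_s)=\gamma_{m-1}(\xi_s)\,dy_s$. It is the tensor product of $\Z[y_s-\xi_s]$ with the PD de Rham complex in the $\xi_s$. By the PD Poincar\'e lemma, the $\Omega$-algebra map $\widetilde\Omega\to\Z[y]$ killing all $dy_s$ and all $\gamma_m(\xi_s)$, $m>0$, is a quasi-isomorphism.

Filter $\widetilde\Omega$ by the degree in $\xi$. The bottom piece is $\Omega$, and all graded pieces are direct sums of copies of $\Omega$. So $\cI[1]=\cofib(H\to D)$ is filtered by direct sums of copies of $H$. Take the $n$-th tensor power of this filtration.
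\end{proof}

\begin{lemma}\label{lem:bounded}
Let $M$ be an $H$-module.
\begin{enumerate}
\item If $M$ is bounded above, then it is convergent.
\item If $M$ is $(1-n)$-connective, then every $H$-linear map $\cI^n\to M$ is null.
\item If $\End_H(M)$ is $(1-n)$-connective, then $M\otimes_H\cI^n\to M$ is null. Any direct sum of such modules, with the same $n$, is convergent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:cells}. If $M$ lies in degrees $\le b$, then $M\otimes_H\cI^n$ lies in degrees $\le b-n$. This gives (1). In (2), the mapping spectrum is the limit of a tower whose successive fibers are products of copies of $M[n]$. These are $1$-connective, so the transition maps are surjective on $\pi_1$ and the limit is $1$-connective. In (3), the map is adjoint to $\cI^n\to H\to\End_H(M)$, which is null by (2). Its nullity passes to direct sums, and tensoring it with $\cI^{n_0}$ gives the transition map from level $n+n_0$ to level $n_0$.
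\end{proof}

\subsection{Sufficient conditions}
For a finite sequence $f$ in $\pi_0R$, define an $H$-module
\[
\Gamma_f:=\textstyle\bigotimes_i\fib(H\to H_{R[1/f_i]}),\qquad\text{so that}\qquad\Gamma_f/p\simeq H/p\otimes_RR\Gamma_f(R).
\]
Call a module $N$ \emph{$p$-primary} if its homotopy groups are $p$-power torsion. Since $\pi_{m+1}(N/p)$ surjects onto the $p$-torsion of $\pi_mN$, such a module lies in degrees $\le b$ if $N/p$ lies in degrees $\le b+1$. It is zero if $N/p$ is zero.

\begin{lemma}\label{lem:torsion}
Let $S\subseteq\pi_0R$ be a multiplicative set, and $N$ a $p$-primary $H$-module with an equivalence of $H/p$-modules
\[
N/p\simeq S^{-1}(H/p)\otimes_RR\Gamma_f(R)[1].
\]
If $S^{-1}\pi_0L$ is generated by $r$ elements modulo $(p,f)$, then $\End_H(N)$ is $(-r)$-connective.
\end{lemma}

\begin{proof}
The spectrum $\End_H(N)$ is derived $p$-complete. Its reduction modulo $p$ is $\End_{H/p}(N/p)$, which is the derived $f$-completion of $S^{-1}(H/p)$. By derived Nakayama, it suffices to show that $S^{-1}(H/p)\otimes_RR/^{\mathbb L}f$ is $(-r)$-connective.

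Over $S^{-1}R/^{\mathbb L}(p,f)$, the module $L$ receives a map from a free module of rank $r$ with $1$-connective cofiber. The $j$-th exterior power of a $1$-connective module is $j$-connective. So $\bigwedge^iL$ becomes $(i-r)$-connective over this ring, and (M3) concludes.
\end{proof}

\begin{theorem}\label{thm:suff}
The map $c$ is an equivalence in each of the following cases.
\begin{enumerate}
\item $H$ is bounded above or bounded below.
\item $A$ is bounded above, and there is a finite sequence $f$ in $\pi_0R$ such that each $R[1/f_i]$ is quasisyntomic over $A''$ and $\pi_0L$ is finitely generated modulo $(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:bounded} and Proposition~\ref{prop:completion}. For (2), note that $H\otimes\Q$ is always convergent, since its endomorphism ring $A\otimes\Q$ is connective. It remains to treat $M:=H\otimes\Q/\Z$.

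The module $\Gamma_f\otimes_HM$ is a direct sum, over all $p$, of modules as in Lemma~\ref{lem:torsion} with the same $r$. It is therefore convergent. The cofiber of $\Gamma_f\otimes_HM\to M$ is a finite extension of shifts of modules $H_{R[1/g]}\otimes\Q/\Z$, where $g$ is a nonempty product of the $f_i$. Over $R[1/g]$, the module $L$ has Tor-amplitude in $[0,1]$, so $\bigwedge^iL[-i]$ has Tor-amplitude in $[-i,0]$. Moreover $R[1/g]^{(1)}$ is flat over $A/p$. By (M3), $H_{R[1/g]}/p$ is bounded above uniformly in $p$. So the cofiber is bounded above, hence convergent.
\end{proof}

The choice $f=(1)$ is Mao's quasisyntomic case. The empty sequence contains his finite type case and is a crystalline counterpart of \cite[Thm~7.20]{BL}. The following example belongs to neither extreme.

\begin{example}
Embed $\Fp(t,s_1,s_2,\dots)$ into $\Fp((t))$, and let $V$ be the resulting discrete valuation ring. The $\Fp$-algebra $R=V[u]/(u^2,tu)$ is not quasisyntomic, and $r$ is infinite at its generic point. Theorem~\ref{thm:suff}(2) applies with $f=(t)$.
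\end{example}

\subsection{Stable forms of the comparison}
Each boundedness condition in Theorem~\ref{thm:suff}(1) is equivalent to a stable form of the comparison.

\begin{theorem}\label{thm:stable}
\leavevmode
\begin{enumerate}
\item The comparison map is an equivalence for the base change of the context along every map of animated PD-pairs if and only if $H$ is bounded below.
\item Suppose that $A$ is an $\Fp$-algebra. The comparison map for $R[x_1,x_2,\dots]$ is an equivalence if and only if $H$ is bounded above.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $H$ is bounded below, so is $H\otimes_AB$ for every animated $A$-algebra $B$, and Theorem~\ref{thm:suff} applies. Conversely, tensor the context with the trivial square-zero extension $\Z\oplus\bigoplus_{w\in\N}\Z[w]$. We get $\lim_n\bigoplus_w\cI^n[w]=0$. By Lemma~\ref{lem:sum}, there is $n$ such that $\pi_{-w}\cI^n\to\pi_{-w}H$ is zero for large $w$. This map is surjective for $w\ge n$ by Proposition~\ref{prop:completion}.

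(2) Let $\Omega$ be the de Rham complex of $\Fp[x]:=\Fp[x_1,x_2,\dots]$. The map $H\to D$ for the new context is $H\otimes_{\Fp}\Omega\to D\otimes_{\Fp}\Fp[x]$. If $H$ is bounded above, so is $H\otimes_{\Fp}\Omega$, and Theorem~\ref{thm:suff} applies.

Conversely, let $\mathcal J$ be the fiber of this map, and grade everything by giving $x_i$ and $dx_i$ weight $1$. The classes $[x_i^{p-1}dx_i]$ lift to $\pi_{-1}\mathcal J$, because the target is connective. If $0\ne\alpha\in\pi_mH$ with $m>0$, then $\alpha\prod_{i\le m}[x_i^{p-1}dx_i]$ is a nonzero class of weight $pm$ which lifts to $\pi_0\mathcal J^m$. By Lemma~\ref{lem:sum}, this happens for only finitely many $m$.
\end{proof}

\begin{remark}
For $R=A''$ we have $H=A$. So Mao's assumption that $A$ is bounded above, in the quasisyntomic case, cannot be dropped even for polynomial algebras.
\end{remark}

\section{The obstruction}\label{sec:obs}

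In this section, we construct elements of $\pi_0(E\otimes_H\cI^n)$, for a Koszul complex $E$ on $H/p$, which are detected in a fiber. Let $k$ be an algebraically closed field of characteristic $p$, with Frobenius $\varphi$.

\subsection{Fibers}
For $W\in D(k)_{\ge0}$, put
\[
\cS(W):=\textstyle\bigoplus_{i\in\N}\cS^i(W),\qquad\cS^i(W):=\bigwedge^i(\varphi^*W)[-i].
\]
This is the left derived functor of the exterior algebra on generators of degree $-1$. It preserves colimits as a functor to augmented $\mathbb E_\infty$-$k$-algebras.

For a functor $G\colon D(k)_{\ge0}\to D(k)$ with $G(0)=0$, we write $\sigma\colon\pi_mG(W)\to\pi_{m+1}G(W[1])$ for the suspension. It is natural in $G$. The Koszul--Tate resolution identifies $\cS(k[1])=k\otimes_{\cS(k)}k$ with the static divided power algebra $\bigoplus_ik\gamma_i$, where $\gamma_i\in\pi_0\cS^i(k[1])$. For $d\ge2$ and $\mu\in\N$, put
\[
\epsilon_\mu:=\sigma^{d-1}(\gamma_{p^\mu})\in\pi_{d-1}\cS^{p^\mu}(k[d]).
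\]
The next lemma is a small case of Cartan's computations \cite{Ca}.

\begin{lemma}\label{lem:products}
Every product of distinct classes $\epsilon_\mu$ is nonzero in $\pi_*\cS(k[d])$.
\end{lemma}

\begin{proof}
We have $\cS(k[1])=\bigotimes_\mu k[\gamma_{p^\mu}]/(\gamma_{p^\mu}^p)$. So $\cS(k[d])$ is the tensor product of the algebras obtained from these factors by applying $T\mapsto k\otimes_Tk$ a total of $d-1$ times. For a connective augmented algebra $T$, the suspension identifies the indecomposables of $\pi_0T$ with $\pi_1(k\otimes_Tk)$. If the augmentation ideal is $m$-connective with $m\ge1$, it identifies $\pi_mT$ with $\pi_{m+1}(k\otimes_Tk)$. Hence $\epsilon_\mu$ is nonzero in the $\mu$-th factor, and the K\"unneth formula concludes.
\end{proof}

The conjugate filtration splits at a point, as one expects from its description by a gerbe \cite[Prop~5.12]{BL}. We need an explicit splitting, which we get from a variant of Deligne's d\'ecalage.

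\begin{construction}\label{cons:weights}
Consider an inclusion of augmented polynomial algebras $k[X]\subseteq B=k[X,Y]$, and let $\fm=(X,Y)$ be the augmentation ideal. Put
\[
Q:=k[X,Y^p],\qquad\fq:=\fm\cap Q,\qquad W:=\Omega^1_{B/k[X]}\otimes_Bk.
\]
For $\ell\ge1$, filter the CDGA $C_\ell:=\Omega^*_{B/k[X]}\otimes_QQ/\fq^\ell$ by $F^wC_\ell^j:=\fm^{w-j}C_\ell^j$. For $e\in\N$, define a subcomplex by
\[
C_\ell\{e\}^j:=\{\omega\in F^{pj+e}C_\ell^j\mid d\omega\in F^{p(j+1)+e}C_\ell^{j+1}\}.
\]
These objects do not depend on the coordinates and are functorial in the inclusion.

Giving $X$, $Y$ and $dY$ weight $1$ splits the filtration. In weight $w$, the complex $C_\ell\{e\}$ is the canonical truncation of $C_\ell$ to cohomological degrees $j\le(w-e)/p$. By the Cartier isomorphism, $H^j(C_\ell)$ is free over $Q/\fq^\ell$ on the $j$-fold products of the classes $[y^{p-1}dy]$. Its weights therefore satisfy $pj\le w<p(j+\ell)$. It follows that
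\begin{equation}\label{eq:acyclic}
C_\ell\{0\}\to C_\ell\ \text{ is a quasi-isomorphism, and }\ C_\ell\{p\ell\}\ \text{ is acyclic.}
\end{equation}
Send $\omega\in C_\ell\{0\}^j$ to its class in $H^j(\operatorname{gr}_F^{pj}C_\ell)=\bigwedge^j\varphi^*W$. This gives a natural map of CDGAs
\[
\rho\colon C_\ell\{0\}\longrightarrow\cS(W).
\]
It kills $C_\ell\{p\ell\}$, it is compatible with change of $\ell$, and it is a quasi-isomorphism for $\ell=1$.
\end{construction}

Now let $R\to k$ be a geometric point, and let $R^{(1)}\to k$ be its composite with the relative Frobenius. By base change, $H/p\otimes_{R^{(1)}}k$ is the geometric realization $|C_1|$ for a simplicial resolution of the augmented $k$-algebra $R\otimes_{A''}k$. We obtain an equivalence of $\mathbb E_\infty$-algebras
\[
H/p\otimes_{R^{(1)}}k\simeq\cS(L\otimes_Rk),
\]
natural in the context and its point. For any $R^{(1)}$-algebra $T$ with a map to $k$, we again write $\rho$ for the induced map $H/p\otimes_{R^{(1)}}T\to\cS(L\otimes_Rk)$.

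An element $g\in\pi_0R$ gives a class $[g^{p-1}dg]\in\pi_{-1}(H/p)$, by functoriality from $\Fp[y]$. Its image under $\rho$ is $\varphi^*dg$.

\subsection{Lifting classes from the fiber}
The following weight estimate is the key step.

\begin{lemma}\label{lem:weight}
Apply Construction~\ref{cons:weights} to a simplicial object $k[X_\bullet]\subseteq B_\bullet$, and let $z\colon k[d]\to W_\bullet$ be a map with $d\ge2$. If $p^\mu\ge p\ell$, then $z_*\epsilon_\mu$ lies in the image of
\[
\rho\colon\pi_{d-1}|C_\ell|\longrightarrow\pi_{d-1}\cS(W_\bullet).
\]
\end{lemma}

\begin{proof}
Put $i:=p^\mu$. For a vector space $U$, take the part of weight $pi$ of $\Omega^*_{\Sym U/k}$, and let $G(U)$ be its canonical truncation to cohomological degrees $\le i$. By the Cartier isomorphism,
\[
H^jG(U)=\textstyle\varphi^*(\Sym^{i-j}U\otimes\bigwedge^jU).
\]
In particular there is a natural map $G\to\cS^i$. We extend $G$ to simplicial vector spaces by geometric realization. Since $\bigwedge^j(k[1])[-j]$ is connective, so is the fiber of $G(k[1])\to\cS^i(k[1])$. Thus $\gamma_i$ lifts to a class $g\in\pi_0G(k[1])$.

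Let $U\subseteq U'$ be the simplicial vector spaces whose normalized complexes are $k[d-1]$ and its cone. Then $U'$ is contractible and $U'/U=k[d]$. The differential gives a surjection $\fm_\bullet\to W_\bullet$. By lifting a normalized cycle representing $z$, we get a map $U'\to\fm_\bullet$ which sends $U$ into the kernel of this surjection and induces $z$ on $U'/U$. It extends to $\Sym U'\to B_\bullet$, and so gives a map $G(U')\to C_\ell$.

This map lands in $C_\ell\{0\}$, because $G(U')$ is a complex of weight $pi$ in cohomological degrees $\le i$. For $u$ in the image of $U$, we have $u\in\fm$ and $du\in\fm\Omega^1$. So a $j$-form in $G(U)$ maps into $F^{pi+j}$. For $j\le i$ we have
\[
(pi+j)-pj\ \ge\ i\ \ge\ p\ell.
\]
Hence $G(U)$ lands in $C_\ell\{p\ell\}$. We obtain a commutative square
\[
\begin{array}{ccc}
G(U')/G(U)&\longrightarrow&C_\ell\{0\}/C_\ell\{p\ell\}\\[2pt]
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\rho$}\\[2pt]
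\cS^i(k[d])&\xrightarrow{\ z_*\ }&\cS(W_\bullet).
\end{array}
\]
The upper left corner is equivalent to $G(k[d-1])[1]$, and the left map sends $\sigma^{d-2}g$ to $\sigma^{d-1}\gamma_i=\epsilon_\mu$. The upper right corner is equivalent to $C_\ell$ by \eqref{eq:acyclic}.
\end{proof}

We now pass from powers of the maximal ideal to Koszul complexes. Fix a point $x$ of $R$ of residue characteristic $p$, and let $k$ be an algebraic closure of $\kappa(x)$. For a finite sequence $f$ in $\fp_x$, put
\[
E(f):=H/p\otimes_RR/^{\mathbb L}f.
\]

\begin{proposition}\label{prop:lift}
Let $z\in\pi_d(L_{R/A}\otimes_Rk)$ with $d\ge2$, and let $\bar z$ be its image in $\pi_d(L\otimes_Rk)$. There is a finitely generated ideal $\fa\subseteq\fp_x$ with the following property. If $\fa$ is nilpotent in $(\pi_0R)_x/(p,f)$, then the $k$-span of $\rho(\pi_*E(f))$ contains $\bar z_*\epsilon_\mu$ for all large $\mu$.
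\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finitely many variables.} Represent $A/p\to R/p$ by a free extension of free simplicial $\Fp$-algebras. It is a filtered union of free extensions $A_\bullet\to R_\bullet$ with finitely many nondegenerate variables. Choose one such that $z$ comes from its cotangent complex, and keep the name $z$ for a preimage. Then $K:=\dR_{R_\bullet/A_\bullet}$ is bounded below, by the estimate in the proof of Lemma~\ref{lem:torsion}. The map $K\to H/p$ is linear over $R_\bullet^{(1)}\to R^{(1)}$ and compatible with $\rho$.

Let $O:=R_0^{(1)}$, a polynomial $\Fp$-algebra in finitely many variables, and let $\fp$ be the kernel of $O\to k$. Choose $t_1,\dots,t_s\in\fp$ forming a regular system of parameters of $O_\fp$. Let $\fa$ be generated by lifts to $\pi_0R$ of their images in $\pi_0(R/p)$ under the relative Frobenius. These lifts map to the $t_i^p$ in $\pi_0R^{(1)}$.

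Let $f$ be as in the statement. In $R^{(1)}\otimes_RR_x/^{\mathbb L}f$, the $t_i$ are nilpotent and the elements of $O\smallsetminus\fp$ are invertible. So this $O$-algebra receives a map from the Koszul algebra $\Lambda:=O_\fp/(t_1^N,\dots,t_s^N)$ for some $N$. Localizing at $x$ does not change the span in question. It therefore suffices to find $z_*\epsilon_\mu$ in the $k$-span of $\rho(\pi_*(K\otimes_O\Lambda))$.

\emph{Step 2: reduction to a rational point.} Let $\fn$ be the kernel of $O_k:=O\otimes_{\Fp}k\to k$. The map $O_\fp\to(O_k)_\fn$ is flat with regular closed fiber. Divide $\Lambda\otimes_O(O_k)_\fn$ by a lift of a regular system of parameters of this fiber. The result $\Lambda'$ is flat over $\Lambda$ \cite[Cor.\ to Thm~22.5]{Mat}, and it is a quotient of $O_k/\fn^j$ for some $j$. By flatness, $K\otimes_O\Lambda'$ gives the same span as $K\otimes_O\Lambda$. It therefore suffices to lift $z_*\epsilon_\mu$ to $K\otimes_OO_k/\fn^j$.

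\emph{Step 3: the lift.} Apply Construction~\ref{cons:weights} to $A_\bullet\otimes k\subseteq R_\bullet\otimes k$, augmented by the point. Here $Q=R_\bullet^{(1)}\otimes k$ is a simplicial polynomial $O_k$-algebra. With $K_k:=K\otimes_{\Fp}k$ and $Q':=Q/\fn^jQ$, we have
\[
K\otimes_OO_k/\fn^j\simeq K_k\otimes_QQ',\qquad|C_\ell|\simeq K_k\otimes_QQ/\fq^\ell.
\]
The simplicial polynomial algebra $Q/\fn Q$ equals $k$ in degree $0$. By Quillen's theorem \cite[Thm~6.12]{Qu}, the $m$-th power of its augmentation ideal $\bar\fq$ is $m$-connective. The ideal $\fq^\ell Q'$ has a finite filtration with quotients $\fn^i/\fn^{i+1}\otimes_k\bar\fq^{\ell-i}$ for $i<j$. So it is $(\ell-j)$-connective.

Since $K_k$ is bounded below, we can fix $\ell$ so large that
\[
K_k\otimes_QQ'\longrightarrow K_k\otimes_QQ'/\fq^\ell Q'
\]
is surjective on $\pi_{d-1}$. The target receives a map from $|C_\ell|$ which is compatible with $\rho$. Lemma~\ref{lem:weight} gives the lift whenever $p^\mu\ge p\ell$.
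\end{proof}

Suppose now that $\bar z\ne0$, and put $V:=\pi_0(L\otimes_Rk)$. Choose a retraction $L\otimes_Rk\to k[d]$ of $\bar z$. Together with the projection to $V$, it gives a map of algebras
\[
E(f)\xrightarrow{\ \rho\ }\cS(L\otimes_Rk)\longrightarrow\Phi:=\cS(k[d])\otimes_k\cS(V),
\]
which factors through the localization $E(f)_x$. We grade $\Phi$ by the exterior degree in $V$.

\begin{corollary}\label{cor:class}
Suppose that $\bar z\ne0$, and let $f$ be as in Proposition~\ref{prop:lift}. Let $a\in\N$ be a multiple of $d-1$ with $a\le r(x)$. Then some element of $\pi_0(E(f)\otimes_H\cI^a)$ has an image in $\pi_0\Phi$ whose component of exterior degree $a$ is nonzero.
\end{corollary}

\begin{proof}
The span in Proposition~\ref{prop:lift} is a subalgebra. So it contains a product of $a/(d-1)$ distinct classes $\bar z_*\epsilon_\mu$. By Lemma~\ref{lem:products}, there is $\xi\in\pi_aE(f)$ whose image in $\Phi$ has a nonzero component of exterior degree $0$.

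Choose $g_1,\dots,g_a\in\pi_0R$ whose differentials are linearly independent in $V$. Since $D/p$ is connective, the classes $[g_i^{p-1}dg_i]$ lift to $\pi_{-1}(\cI/p)$. The product of $\xi$ with these lifts has the required property.
\end{proof}

\subsection{A necessary condition at each point}

\begin{theorem}\label{thm:point}
Let $x$ be a point of residue characteristic $p$ such that
\begin{equation}\label{eq:absolute}
\pi_d(L_{R/A}\otimes_R\kappa(x))\longrightarrow\pi_dL_x
\end{equation}
is nonzero for some $d\ge2$. If $c/p$ is an equivalence, then $r(x)<\infty$.
\end{theorem}

\begin{proof}
Suppose that $r(x)=\infty$. Choose $z$ with $\bar z\ne0$, let $f$ generate $\fa$, and put $E:=E(f)$. As $E$ is a perfect $H/p$-module, Proposition~\ref{prop:completion} gives $\lim_nE\otimes_H\cI^n=0$.

By Corollary~\ref{cor:class}, we can choose $a_1<a_2<\cdots$ and $g_j\in\pi_0(E\otimes_H\cI^{a_j})$ such that the image of $g_j$ in $\Phi$ has a nonzero component of exterior degree $a_j$. We take $a_j$ larger than all exterior degrees occurring in the images of $g_1,\dots,g_{j-1}$. Solve \eqref{eq:sum}.

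The quotient of $\Phi$ by the exterior degrees $>a_j$ is a $(-a_j)$-connective $E$-module. By Lemma~\ref{lem:bounded}(2), the $E$-linear map from $E\otimes_H\cI^{a_{j+1}}$ to this quotient is null. So $\zeta_1=g_1+\dots+g_j+\zeta_{j+1}$ has the same component of exterior degree $a_j$ as $g_j$. Thus the image of $\zeta_1$ has infinitely many nonzero components. This is impossible, since $\Phi$ is the direct sum of its components.
\end{proof}

The distinction between $L_{R/A}$ and $L_{R/A''}$ disappears in the usual cases.

\begin{lemma}\label{lem:absolute}
The map \eqref{eq:absolute} is surjective for all $d\ge2$ if $A=A''$ or if $A''$ is a regular ring. It is surjective for $d=2$ if $A''\to R$ is a map of finite Tor-dimension between static Noetherian rings.
\end{lemma}

\begin{proof}
The case $A=A''$ is clear. In general, the boundary map from $\pi_dL_x$ to $\pi_{d-1}(L_{A''/A}\otimes\kappa(x))$ factors through $\pi_dL_{\kappa(x)/A''}$. This group vanishes for $d\ge2$ if $A''$ is regular. In the last case, a theorem of Avramov \cite{Av82} (see also \cite{ABM}) says that $\pi_2L_{\kappa(x)/A''}\to\pi_2L_{\kappa(x)/R}$ is injective. Hence $\pi_2L_x\to\pi_2L_{\kappa(x)/A''}$ is zero.
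\end{proof}

\section{The exact criterion}\label{sec:noeth}

In this section, we combine the two preceding sections for Noetherian rings, and then test the hypotheses.

\subsection{Noetherian rings}
Throughout this subsection we assume the following.
\begin{itemize}
\item $A$ is bounded above.
\item $A''$ and $R$ are static Noetherian rings of finite Krull dimension.
\item Either $A=A''$, or $R$ has finite Tor-dimension over $A''$.
\end{itemize}
Put $h:=\dim R$.

Following \cite{Av99}, the map $A''\to R$ is a \emph{complete intersection at $x$} if the completion of $R_x$ is the quotient, by a regular sequence, of a complete Noetherian local ring which is flat over $A''$ with regular closed fiber. This holds if and only if $\pi_2L_x=0$, and then $L_x$ lies in degrees $0$ and $1$ \cite[(1.8)]{Av99}. In that case $R_x$ has finite Tor-dimension over $A''$. Any module of finite Tor-dimension over $A''$ has Tor-dimension at most $\dim A''$ \cite[Thm~2.4]{AB}.

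Let $Z_p$ be the set of points of residue characteristic $p$ with $\pi_2L_x\ne0$, and put $Z:=\bigcup_pZ_p$. These sets need not be closed, so we cut $H$ into pieces point by point.

\begin{proposition}\label{prop:cousin}
Let $S\subseteq R$ be a multiplicative set and $\Pi$ a set of primes. Suppose that $r$ is bounded on $\Spec(S^{-1}R)\cap\bigcup_{p\in\Pi}Z_p$. Then the $H$-module
\[
M:=\textstyle\bigoplus_{p\in\Pi}H_{S^{-1}R}\otimes\Q_p/\Z_p
\]
is convergent.
\end{proposition}

\begin{proof}
We construct a Cousin filtration on each summand. For a point $x$, let $f(x)$ be a finite sequence generating $\fp_x$. Fix $p\in\Pi$ and put $M^{h+1}:=H_{S^{-1}R}\otimes\Q_p/\Z_p$. For $j=h,\dots,0$, put
\[
N_x:=\Gamma_{f(x)}\otimes_HM^{j+1},\qquad M^j:=\cofib\bigl(\textstyle\bigoplus_xN_x\to M^{j+1}\bigr),
\]
where $x$ runs through the points of $S^{-1}R$ of height $j$ and residue characteristic $p$. All these modules are $p$-primary.

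Run the same recursion in $D(R)$, starting from $T^{h+1}:=S^{-1}R$ and using $R\Gamma_{f(x)}(R)$. Call the results $T(x)$ and $T^j$. Applying $H/p\otimes_R(-)[1]$ to them gives $N_x/p$ and $M^j/p$. By descending induction, $T^j\otimes_R\kappa(y)=0$ if $y$ has residue characteristic $p$ and height $\ge j$, while $S^{-1}R\to T^j$ is an equivalence on all other fibers.

Over a Noetherian ring, a complex with zero fibers is zero \cite[Lem~2.12]{Ne}. So $T^0/p=0$, and both maps $T(x)\to T(x)_x\leftarrow R\Gamma_{f(x)}(R)_x$ are equivalences. It follows that $M^0=0$ and
\[
N_x/p\simeq(H/p)_x\otimes_RR\Gamma_{f(x)}(R)[1].
\]
Thus $M$ has a filtration with $h+1$ graded pieces, each a direct sum of modules $N_x$.

By Lemmas~\ref{lem:torsion} and~\ref{lem:bounded}(3), any direct sum of the $N_x$ with $x\in Z$ is convergent. Now let $x\notin Z$. By (M3), $N_x/p[-1]$ is filtered with graded pieces
\[
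\textstyle\bigwedge^iL[-i]\otimes_RT,\qquad T:=R\Gamma_{f(x)}(R)\otimes_RR_x\otimes_{A''}A/p.
\]
The complex $T$ is bounded. By the bound on Tor-dimension, it lies in degrees $\le b$ for some $b$ independent of $x$ and $p$. Its homotopy groups are unions of $R_x$-modules of finite length. Since $\bigwedge^iL_x[-i]$ lies in degrees $\le0$, all the graded pieces lie in degrees $\le b$, and so does $N_x$. Any direct sum of these $N_x$ is convergent by Lemma~\ref{lem:bounded}(1).
\end{proof}

For the converse, write $p(y)$ for the residue characteristic of a point $y$.

\begin{lemma}\label{lem:uniform}
Let $Y\subseteq Z$. Suppose that for every $m$, the towers $\pi_m(\cI^n/p(y))_y$ for $y\in Y$ are uniformly pro-zero. Then $r$ is bounded on $Y$.
\end{lemma}

\begin{proof}
For $y\in Y$, choose a sequence $f$ of $h$ elements of $\fp_y$ such that $R_y/(f)$ is Artinian. The tower $E(f)_y\otimes_H\cI^n$ is obtained from $(\cI^n/p(y))_y$ by taking $h$ successive cofibers. Being uniformly pro-zero is preserved by extensions. So there is $a$, independent of $y$, such that
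\[
\pi_0(E(f)_y\otimes_H\cI^a)\longrightarrow\pi_0E(f)_y
\]
is zero. By Lemma~\ref{lem:absolute}, there is a class $z$ at $y$ with $d=2$ and $\bar z\ne0$. Our sequence $f$ satisfies the condition of Proposition~\ref{prop:lift}, whatever the ideal $\fa$ is. Corollary~\ref{cor:class} now forces $r(y)<a$.
\end{proof}

\begin{theorem}\label{thm:main}
Under the assumptions of this subsection:
\begin{enumerate}
\item $c/p$ is an equivalence if and only if $r$ is bounded on $Z_p$;
\item $c$ is an equivalence if and only if $r$ is bounded on $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r$ is bounded on $Z_p$, then $H\otimes\Q_p/\Z_p$ is convergent by Proposition~\ref{prop:cousin}, and hence so is $H/p$. If $r$ is bounded on $Z$, then $H\otimes\Q/\Z$ is convergent. Since $H\otimes\Q$ is convergent, so is $H$. Proposition~\ref{prop:completion} gives sufficiency in both cases.

Suppose that $c/p$ is an equivalence. Let $Y_j\subseteq\Spec R$ be the set of points of height $\le j$. We show by induction on $j\ge-1$ that $r$ is bounded on $Z_p\cap Y_j$.

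Let $y\in Y_j$. All other points of $R_y$ lie in $Y_{j-1}$. If $y\in Z_p$, then $r(y)$ is finite by Theorem~\ref{thm:point} and Lemma~\ref{lem:absolute}. So $r$ is bounded on $Z_p\cap\Spec R_y$, and $(H/p)_y$ is convergent by Proposition~\ref{prop:cousin}. The towers of $R$-modules $\pi_m(\cI^n/p)$ therefore have pro-zero stalks on $Y_j$. Their $\lim^1$ vanishes by Proposition~\ref{prop:completion}. By Lemma~\ref{lem:stalk}, the stalks are uniformly pro-zero, and Lemma~\ref{lem:uniform} completes the induction. The case $j=h$ proves (1).

Finally, suppose that $c$ is an equivalence. By (1), $r$ is bounded on each $Z_p$. So each $H\otimes\Q_p/\Z_p$ is convergent, and hence so is each $H\otimes\Z_{(p)}$. Apply Lemma~\ref{lem:stalk} to the ring $\Z$, the set $\Spec\Z$ and the towers $\pi_m\cI^n$. It shows that these towers are pro-zero. Then the towers $\pi_m(\cI^n/p(y))_y$ for $y\in Z$ are uniformly pro-zero, and $r$ is bounded on $Z$ by Lemma~\ref{lem:uniform}.
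\end{proof}

\subsection{Excellent rings and descent}
We now drop the assumptions of the preceding subsection.

\begin{corollary}\label{cor:excellent}
Suppose that $A$ is bounded above, $A''$ is a perfect field of characteristic $p$, and $R$ is an excellent ring with connected spectrum. The following are equivalent:
\begin{enumerate}
\item $c$ is an equivalence;
\item $c/p$ is an equivalence;
\item $R$ is $F$-finite or a local complete intersection.
\end{enumerate}
\end{corollary}

\begin{proof}
If $R$ is $F$-finite, then $\pi_0L$ is finitely generated. If $R$ is a local complete intersection, then it is quasisyntomic over $A''$ by \cite[(1.2)]{Av99}. So (3) implies (1) by Theorem~\ref{thm:suff}. Clearly (1) implies (2).

Assume (2), and suppose that $R$ is not a complete intersection at $x$. By Theorem~\ref{thm:point} and Lemma~\ref{lem:absolute}, $r(x)$ is finite, so the field $\kappa(x)$ is $F$-finite. An excellent local ring with $F$-finite residue field is $F$-finite \cite[Cor~2.6]{Ku}. Hence every irreducible component through $x$ has an $F$-finite function field. An excellent domain $B$ with $F$-finite fraction field is $F$-finite, since $B^{1/p}$ lies in the normalization of $B$ in a finite field extension. So these components are $F$-finite, and all their residue fields are $F$-finite.

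By connectedness, this propagates to every component. Thus $R/\fp$ is $F$-finite for every prime $\fp$. As the $R$-module $R$ has a finite filtration with quotients of this form, $R$ is $F$-finite.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $A=A''=\Fp$, and let $P\twoheadrightarrow R$ be a polynomial presentation. Then $\dR_{-/\Fp}$ satisfies descent along the quasisyntomic cover $R\to R':=R\otimes_PP_{\mathrm{perf}}$ if and only if $c$ is an equivalence. In particular, descent fails for $R=\Fp(t_1,t_2,\dots)[u,v]/(u,v)^2$.
\end{corollary}

\begin{proof}
By (M1), $\dR_{-/\Fp}$ takes the \v Cech conerve of $R\to R'$ to the \v Cech conerve $\widetilde D^\bullet$ of $H\to\widetilde D:=\dR_{R'/\Fp}$. Since $\dR_{P_{\mathrm{perf}}/\Fp}\simeq P_{\mathrm{perf}}$, we have $\widetilde D\simeq D\otimes_PP_{\mathrm{perf}}$. So every $\widetilde D$-module is a $D$-module, and every $D$-module is a retract of a $\widetilde D$-module. An augmented \v Cech conerve splits after tensoring with a module over its zeroth term. Hence $\Tot D^\bullet$ and $\Tot\widetilde D^\bullet$ are both equivalent, under $H$, to the limit of the bicosimplicial object $D^\bullet\otimes_H\widetilde D^\bullet$. The last claim follows from Corollary~\ref{cor:excellent}.
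\end{proof}

\subsection{The role of the hypotheses}

\begin{warning}\label{warn:tor}
When $A\ne A''$, Theorem~\ref{thm:main} fails without the hypothesis on Tor-dimension. Let $A\twoheadrightarrow A''=\Fp[t]/(t^2)$ be the PD-envelope of $(t^2)\subseteq\Fp[t]$. Let $R=\Fp(t_1,t_2,\dots)$, with $t$ acting by zero. The unique point of $R$ lies in $Z_p$ and has $r=\infty$.

On the other hand, $A\simeq\dR_{A''/\Fp[t]}$ by \cite[Thm~3.27]{Bh}. So (M1) gives $H\simeq\dR_{R/\Fp[t]}$. This is the tensor product over $\Fp$ of $\dR_{R/\Fp}$ with the static ring $\dR_{\Fp/\Fp[t]}$. It is bounded above, so $c$ is an equivalence. The same example shows that $L_{R/A}$ is needed in Theorem~\ref{thm:point}.
\end{warning}

\begin{warning}\label{warn:noeth}
Without the Noetherian hypothesis, $c$ can fail to be an equivalence even if every $L_x$ is static. Let $A=A''=\Fp[t^{1/p^\infty}]/(t)$ and $B_0:=\Fp[u,v]/(u,v)^2$. Let $B$ be the colimit of a sequence of copies of $A\otimes B_0$, where the $n$-th map multiplies $u$ and $v$ by $t^{1/p^n}$. Then $B$ is flat over $A$, and $B\otimes_A\Fp=\Fp$. So for $R:=B[x_1,x_2,\dots]$, every $L_x$ is static.

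The complex $\dR_{B_0/\Fp}$ is graded by the weight in $u,v$. It is not bounded above (cf.\ \cite[Ex~3.21]{Bh}; this also follows from Theorems~\ref{thm:stable}(2) and~\ref{thm:point}). The $n$-th map acts on the part of weight $w$ of $A\otimes\dR_{B_0/\Fp}$ by $t^{w/p^n}$. Since $w\sum_{n\ge n_0}p^{-n}<1$ for large $n_0$, every nonzero homogeneous class of $\dR_{B_0/\Fp}$ gives a nonzero class in the colimit. So $\dR_{B/A}$ is not bounded above, and $c$ is not an equivalence for $R$ by Theorem~\ref{thm:stable}(2).
\end{warning}

\begin{thebibliography}{MNN}

\bibitem[ABM]{ABM} S.~Alvite, N.~G. Barral and J.~Majadas, \emph{On a theorem of Gulliksen on the homology of local rings}, arXiv:2207.02153.

\bibitem[AB]{AB} M.~Auslander and D.~A. Buchsbaum, \emph{Homological dimension in noetherian rings. II}, Trans. Amer. Math. Soc. \textbf{88} (1958), 194--206.

\bibitem[Av82]{Av82} L.~L. Avramov, \emph{Descente des d\'eviations par homomorphismes locaux et g\'en\'eration des id\'eaux de dimension projective finie}, C. R. Acad. Sci. Paris S\'er. I \textbf{295} (1982), 665--668.

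\bibitem[Av99]{Av99} L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. \textbf{150} (1999), 455--487.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[Ca]{Ca} H.~Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954/55).

\bibitem[Em]{Em} I.~Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\lim^1$}, Topology \textbf{35} (1996), 267--271.

\bibitem[Ku]{Ku} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

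\bibitem[LL]{LL} S.~Li and T.~Liu, \emph{Comparison of prismatic cohomology and derived de Rham cohomology}, arXiv:2012.14064.

\bibitem[Mao]{Mao} Z.~Mao, \emph{Revisiting derived crystalline cohomology}, arXiv:2107.02921.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Qu]{Qu} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970, 65--87.

\bibitem[Sa]{Sa} S.~Sahai, \emph{De Rham affineness of the Nygaard filtered prismatization in positive characteristic}, arXiv:2512.19348.

\end{thebibliography}

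\end{document}
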